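\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{The contact process on an arbitrary connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the contact process with infection rate above the critical value of $\Z$ keeps a positive fraction of the vertices infected for an exponentially long time on every finite connected graph, with constants that depend only on the infection rate. This removes the degree bound from a theorem of Mountford, Mourrat, Valesin and Yao, and the logarithmic correction from a theorem of Schapira and Valesin. The proof compares the infection with a two-type process on a bipartite tree, for which we obtain a contour estimate that is uniform in the degrees.
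\end{abstract}

\maketitle

\section{Introduction}

The contact process \cite{harris,liggett} describes an infection that spreads along the edges of a graph and leaves no immunity behind. On a finite graph the infection eventually disappears, and the basic question is how long this takes. We give a lower bound on this time that holds on every connected graph and is of the best possible order.

There are two reasons to want such a bound. The first is a question of universality. On a path with $n$ vertices, the infection lasts for a time exponential in $n$ exactly when the infection rate exceeds $\lambda_c(\Z)$, the critical value of the line. One expects that no connected graph does much worse than a path. This was proved in \cite{mmvy} for graphs of bounded degree. Without that assumption, the best known bound is $\exp\{cn/(\log n)^{1+\varepsilon}\}$, due to Schapira and Valesin \cite{sv}, and it has remained open whether the logarithm can be removed.

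The second reason comes from random networks. Most network models have unbounded degrees, and exponential survival is usually proved for one model at a time, by finding a tree of stars or an expander inside the graph. For rates above $\lambda_c(\Z)$, a general bound reduces this task to finding a giant component.

The difficulty is that a vertex of large degree can be the only connection between very many parts of the graph, so that block arguments lose their finite range of dependence. Our way around this has a parallel in the work of Fernley, Hirsch and Valesin \cite{fhv} on the contact process on a random hypergraph. There, groups are vertices of a second type with their own rates, and the infection alternates between individuals and groups on a bipartite graph. We renormalise an arbitrary graph into a structure of this kind. The individuals are pieces of the graph that hold the infection for a long time, and the groups are the vertices at which many such pieces meet.

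Theorem~\ref{thm_main} removes the logarithm. It also shows that a positive fraction of the vertices stays infected throughout, and that the probability of early extinction is exponentially small in the size of the initial set.

Section~\ref{s_model} reviews earlier work, states the theorem and derives it from a bound on the extinction probability for trees. Section~\ref{s_local} contains the local estimates, and Section~\ref{s_upper} the contour argument. The renormalised graph is constructed in the Appendix.

\section{Background, model definition and main results}\label{s_model}

\subsection{Classical contact process}
Let $G=(V,E)$ be a graph and $\lambda>0$. In the \emph{contact process} on $G$, each infected vertex recovers at rate $1$ and infects each of its neighbours at rate $\lambda$. We write $\xi^A_t$ for the set of infected vertices at time $t$ when $A$ is infected at time $0$. For finite $G$, the \emph{extinction time} is
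\[
\tau_G:=\inf\{t\ge 0:\ \xi^V_t=\varnothing\}.
\]
We let $\lambda_c(\Z)$ be the infimum of the rates for which the process on $\Z$, started from one vertex, survives forever with positive probability. It satisfies $1\le\lambda_c(\Z)<\infty$ \cite{harris,liggett}.

On a path with $n$ vertices, $\tau_G$ is logarithmic in $n$ for $\lambda<\lambda_c(\Z)$ \cite{dl}, at most polynomial for $\lambda=\lambda_c(\Z)$ \cite{dst}, and exponential for $\lambda>\lambda_c(\Z)$ \cite{ds}. Exponential survival has since been established, in suitable ranges of $\lambda$, on truncated regular trees \cite{cmmv}, random regular graphs \cite{ls,mv} and configuration models \cite{mmvy,bnns}, among others.

Two results apply to graphs with no particular structure. Both assume that $\lambda>\lambda_c(\Z)$ and that $G$ is connected with $n\ge2$ vertices.
\begin{itemize}
\item Mountford, Mourrat, Valesin and Yao \cite{mmvy} proved that $\E[\tau_G]\ge e^{cn}$, where $c>0$ depends on $\lambda$ and on the maximum degree.
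\item Schapira and Valesin \cite{sv} proved that $\E[\tau_G]\ge\exp\{cn/(\log n)^{1+\varepsilon}\}$ for every $\varepsilon>0$, where $c>0$ depends only on $\lambda$ and $\varepsilon$.
\end{itemize}
The second bound is the one quoted for general graphs in \cite{bnns} and \cite{bhsv}, and we know of no improvement. Its proof splits a spanning tree into pieces and multiplies their extinction times, at the price of a power of $n$ for each piece. Pieces of bounded size, which are needed for an exponential bound, cannot pay this price.

\subsection{Stations and links}\label{ss_stations}
Deleting edges only reduces the infection, so it is enough to treat trees. Three observations guide the argument.
\begin{itemize}
\item[(a)] \textit{Stations.} A long path and a large star both hold the infection for a time exponential in their size. Every large tree contains a disjoint family of such subgraphs that covers a positive fraction of its vertices.
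\item[(b)] \textit{Shared vertices.} Suppose that $d$ stations hang from one vertex $x$. It is not enough to connect them two at a time through $x$. A burst of recoveries at $x$, whose probability does not depend on $d$, would cut all these connections at once.
\item[(c)] \textit{Groups.} If $k$ of these stations are infected, then together they reinfect $x$ at a rate proportional to $k$. Keeping $x$ healthy therefore has a cost exponential in $k$. Conversely, if $x$ is infected for long enough, then it reaches the other stations independently of one another.
\end{itemize}

To make this precise, fix an integer $\ell\ge2$ and a tree $T$. We identify a subtree of $T$ with its vertex set.

\begin{definition}
A \emph{station} is a subtree that is either a path with $\ell$ vertices (a \emph{segment}) or a star with at least $\ell$ leaves. A \emph{link} is one of the following.
\begin{itemize}
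\item A \emph{pair link} consists of two disjoint stations, its \emph{members}, and a subtree of diameter at most $4\ell$ that contains both, its \emph{support}.
\item A \emph{hub link} consists of a vertex $x$ and disjoint subtrees $U_1,\dots,U_d$ not containing $x$, where $d\ge2$. Each $U_i$ has diameter at most $4\ell$ and contains a neighbour $y_i$ of $x$ and a station $S_i$. The \emph{members} are $S_1,\dots,S_d$ and the \emph{support} is $\{x\}\cup U_1\cup\dots\cup U_d$.
\end{itemize}
\end{definition}

There is no bound on the size of a star or on the number of members of a hub link.

\subsection{Main result}

\begin{theorem}\label{thm_main}
Let $\lambda>\lambda_c(\Z)$. There exists $c=c(\lambda)>0$ such that the following hold for every connected graph $G=(V,E)$ with $n\ge2$ vertices.
\begin{itemize}
\item[(a)] For every $A\subseteq V$,
\[
\P\big(\xi^A_{\exp\{cn\}}=\varnothing\big)\le e^{-c|A|}.
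\]
\item[(b)] With probability at least $1-e^{-cn}$, we have $|\xi^V_t|\ge cn$ for all $t\le e^{cn}$.
\item[(c)] If $\bar d$ is the average degree of $G$, then
\[
e^{cn}\le\E[\tau_G]\le(2+2\lambda\bar d)^n.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Optimality]
By the results on paths quoted above, the lower bound in (c) fails for every $\lambda\le\lambda_c(\Z)$. The upper bound in (c), which is elementary, shows that $\log\E[\tau_G]$ is of order exactly $n$ on all connected graphs of bounded average degree. This includes all trees and all simple planar graphs. Our constant $c$ is very small, and we do not identify the best one.
\end{remark}

\begin{remark}[Random graphs]
For $\lambda>\lambda_c(\Z)$, the theorem gives exponential survival on any random graph that has a component of linear size. For example, on scale-free percolation in a box of volume $n$, in the small-world regime, \cite{bhsv} gives the lower bound $\exp\{cn/(\log n)^{C}\}$ for all $\lambda>0$ and leaves open whether the logarithm is needed. It is not needed when $\lambda>\lambda_c(\Z)$ and the box contains a component of linear size.
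\end{remark}

The proof rests on three propositions.

\begin{proposition}[Tree reduction]\label{prop_reduction}
Let $\ell\ge2$ and $K:=2\ell^{\ell+2}$, and let $T$ be a finite tree with more than $\ell^\ell$ vertices. There are a non-empty family $\cS$ of disjoint stations, a family $\cL$ of links with members in $\cS$, and a partition $(Q_S)_{S\in\cS}$ of the vertices of $T$, such that:
\begin{itemize}
\item[(R1)] The bipartite graph $\cH$ on $\cS\cup\cL$ that joins each link to its members is a tree.
\item[(R2)] Every vertex of $T$ lies in the support of at most $7$ links.
\item[(R3)] Each $S\cup Q_S$ is a subtree of diameter at most $4\ell$. If $S$ is a segment, then $|Q_S|\le K$. If $S$ is a star, then $Q_S$ contains disjoint subtrees of at most $K$ vertices each, one through each leaf of $S$, which cover all but at most $K$ vertices of $Q_S$.
\end{itemize}
In particular, $|Q_S|\le K|S|$ for every $S\in\cS$.
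\end{proposition}

\begin{proposition}[Upper bound on the extinction probability]\label{prop_upper}
Let $\lambda>\lambda_c(\Z)$. There exist $c_\star>0$ and $n_0$ such that, for every tree with $n\ge n_0$ vertices, every set $A$ of vertices and every $t\ge0$,
\[
\P(\xi^A_t=\varnothing)\le e^{-c_\star|A|}+(t+1)e^{-c_\star n}.
\]
\end{proposition}

\begin{proposition}[Lower bound on the extinction probability]\label{prop_lower}
Let $A$ be a non-empty set of vertices of a finite graph, and let $d_A$ be the average of their degrees. Then $\P(\xi^A_1=\varnothing)\ge(2+2\lambda d_A)^{-|A|}$.
\end{proposition}

Proposition~\ref{prop_lower} is a short calculation, given in Section~\ref{ss_graphical}. Proposition~\ref{prop_reduction} is proved in the Appendix, by working through the tree from its leaves with two operations, one for stars and one for segments.

Most of the work is in Proposition~\ref{prop_upper}, where we compare the infection with a two-type process on $\cH$. The argument resembles the upper bound of \cite{fhv}: both encode a random object by the order in which it is discovered, and show that each piece of the underlying tree contributes a small factor. In \cite{fhv} the objects are infection paths and the aim is to rule out survival. Here they are the contours that separate infected from healthy regions, and the aim is to rule out extinction. Contour estimates are classical for oriented percolation \cite{durrett}, and connecting a boundary through short cycles is an idea that we take from Tim\'ar \cite{timar}. The two new points are the estimate for hub links (Lemma~\ref{lem_links}) and a count of contours that does not involve the degrees of $\cH$ (Lemma~\ref{lem_count}).

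\begin{proof}[Proof of Theorem~\ref{thm_main}]
All three statements remain true when $c$ is decreased. For (a) and (b) we may replace $G$ by a spanning tree. First let $n$ be large and put $t:=e^{c_\star n/4}$. For $A\neq\varnothing$, Proposition~\ref{prop_upper} gives
\[
\P(\xi^A_t=\varnothing)\le e^{-c_\star|A|}+2e^{-3c_\star n/4}\le e^{-c_\star|A|/2},
\]
which proves (a).

For (b), choose $\delta>0$ with $\delta\log(2+4\lambda/\delta)\le c_\star/4$, and let $\vartheta$ be the first time $s$ at which $|\xi^V_s|\le\delta n$. In a tree we have $d_A\le 2n/|A|$, and the function $m\mapsto m\log(2+4\lambda n/m)$ is increasing. By Proposition~\ref{prop_lower}, the process therefore dies within one unit of time after $\vartheta$ with conditional probability at least $e^{-c_\star n/4}$. Hence
\[
\P(\vartheta\le t)\le e^{c_\star n/4}\,\P(\xi^V_{t+1}=\varnothing)\le (t+3)e^{-3c_\star n/4}\le e^{-c_\star n/4}.
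\]

This proves (a) and (b) for $n$ at least some $n_1$. For $n<n_1$, take $c\le\min\{1/n_1,e^{-e}\}$. Then $e^{cn}\le e$, and each vertex of $A$ independently has no recovery before time $e$ with probability $e^{-e}$. This gives (a). Since $cn\le1$, statement (b) is then the case $A=V$ of (a).

By (a) we have $\E[\tau_G]\ge e^{cn}-1$. We also have $\E[\tau_G]\ge3/2$, the mean of the larger of two recovery times. Together these give $\E[\tau_G]\ge e^{cn/4}$. Finally, by Proposition~\ref{prop_lower} and monotonicity, the process dies in each unit of time with conditional probability at least $(2+2\lambda\bar d)^{-n}$. This gives the upper bound in (c).
\end{proof}

\subsection{Graphical construction of the contact process}\label{ss_graphical}
We build all processes from independent Poisson processes of \emph{marks}: recovery marks at rate $1$ on each vertex, and arrows at rate $\lambda$ on each directed edge. An \emph{infection path} moves forward in time, avoids recovery marks, and changes vertex only along arrows. Then $\xi^A_t$ is the set of vertices reached at time $t$ by infection paths from $A\times\{0\}$. For $U\subseteq V$, the \emph{process on $U$} uses only paths that stay in $U$. It increases with $U$ and with the initial set. Reversing time gives the self-duality relation
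\begin{equation}\label{eq_duality}
\P(\xi^A_t=\varnothing)=\P(\xi^V_t\cap A=\varnothing).
\end{equation}

We will use Finner's inequality \cite{finner}. Suppose that $(X_v)$ are finitely many independent random elements, that each event $B_i$ is determined by $(X_v)_{v\in U_i}$, and that each $v$ lies in at most $r$ of the sets $U_i$. Then
\begin{equation}\label{eq_finner}
\P\Big(\bigcap_iB_i\Big)\le\prod_i\P(B_i)^{1/r}.
\end{equation}
In our applications, $X_v$ consists of the recovery marks at $v$ and the arrows leaving $v$ in a given time interval.

\begin{proof}[Proof of Proposition~\ref{prop_lower}]
Suppose that for each $v\in A$, the first among the recovery marks at $v$ and the arrows leaving $v$ is a recovery mark, and that it comes before time $1$. Then nothing is transmitted and $\xi^A_1=\varnothing$. These events are independent, and the one for $v$ has probability at least $1/(2+2\lambda\deg(v))$. The claim follows from the inequality between the arithmetic and geometric means.
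\end{proof}

\section{Local survival estimates}\label{s_local}

From now on we fix $\lambda>\lambda_c(\Z)$, so that $\lambda>1$. The integer $\ell$ will be large, depending only on $\lambda$. We use the two time scales
\[
\sigma:=2\ell^2,\qquad L:=8\ell^6.
\]

\subsection{Extinction time on stars and segments}
The only input on the supercritical phase is the following classical result. It goes back to \cite{dg,ds}; see \cite[Section 2]{sv} for this form.

\begin{lemma}\label{lem_line}
There exists $c_0\in(0,1)$ such that, for every $r\ge1$, the contact process on the path $\{0,\dots,r\}$ satisfies
\[
\P\big(r\in\xi^{\{0\}}_t\text{ for some }t\le r/c_0\big)\ge c_0\qquad\text{and}\qquad\E[\tau_{\{0,\dots,r\}}]\ge e^{c_0r}.
\]
\end{lemma}

For large $\ell$, the first bound has the following consequence. If $U$ is a subtree of diameter at most $4\ell$ and $y\in U$, then the process on $U$, started from any non-empty set, satisfies
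\begin{equation}\label{eq_spread}
\P(y\text{ is infected at some time }t\le\ell^2-1)\ge c_0.
\end{equation}

The next lemma quantifies the cost of keeping a well-fed vertex healthy.

\begin{lemma}\label{lem_two_state}
Let $\kappa\ge1$ and let $\rho:[0,s]\to[0,\kappa]$ be deterministic. Consider a single vertex that recovers at rate $1$ and is infected at the points of an independent Poisson process of intensity at least $\rho$. The total time $I$ for which it is infected during $[0,s]$ satisfies
\[
\P(I\le u)\le(1+\kappa)\exp\Big\{2\kappa u-\frac12\int_0^s\rho(t)\,\mathrm dt\Big\},\qquad u\ge0.
\]
\end{lemma}
\begin{proof}
We may assume that the intensity equals $\rho$ and that the vertex starts healthy. Let $X_t\in\{0,1\}$ be its state, and set
\[
M_t:=(1+\kappa)^{-X_t}\exp\Big\{-2\kappa\int_0^tX_r\,\mathrm dr+\frac12\int_0^t\rho(r)\,\mathrm dr\Big\}.
\]
When $X_t=0$, the drift of $M_t$ is $M_t\,\rho(t)\big(\frac12-\frac{\kappa}{1+\kappa}\big)\le0$. When $X_t=1$, it is $M_t\big(\kappa-2\kappa+\frac12\rho(t)\big)\le0$. So $\E[M_s]\le1$, and Markov's inequality gives the claim.
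\end{proof}

We now give a variant of the usual star estimate (compare \cite{mvy} and \cite[Section 3.1]{fhv}) in which the leaves to be infected can be prescribed.

\begin{lemma}\label{lem_star}
There exist $c'>0$ and $m_0\ge1$ such that the following holds. Start the contact process on a star with $k$ leaves from a set that contains at least $k/30$ leaves. Then, for every set $B$ of at least $m_0$ leaves,
\[
\P\big(|\xi_1\cap B|<|B|/30\big)\le e^{-c'|B|}.
\]
\end{lemma}
\begin{proof}
Let $R$ be the set of leaves with no recovery mark in $[0,1]$. Since $e^{-1}>1/3$ and $k\ge|B|$, Chernoff bounds show the following, outside an event of probability exponentially small in $|B|$: we have $|R\cap B|\ge|B|/3$, and $R$ contains $r:=\lceil k/90\rceil$ initially infected leaves. Condition on such an $R$.

Let $\cI\subseteq[0,1]$ be the set of times at which the centre is infected by arrows from these $r$ leaves. By Lemma~\ref{lem_two_state} with $\rho\equiv\kappa=r$, the measure of $\cI$ exceeds $1/8$ except with probability $(1+r)e^{-r/4}$. The set $\cI$ is independent of the arrows leaving the centre. Given that its measure exceeds $1/8$, each leaf of $R\cap B$ independently receives an arrow during $\cI$ with probability at least $1-e^{-1/8}>1/9$. Such a leaf is infected at time $1$. As $1/27>1/30$, one more Chernoff bound completes the proof.
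\end{proof}

\begin{definition}
Let $S$ be a station and $A\subseteq S$. If $S$ is a star with $k$ leaves, then $A$ is \emph{stable} if it contains at least $k/30$ leaves. If $S$ is a segment, then $A$ is \emph{stable} if the process on $S$ started from $A$ is extinct at time $L$ with probability at most $e^{-c_0\ell/4}$. For a configuration $\eta\subseteq T$, we say that $S$ is \emph{wet} in $\eta$ if $\eta\cap S$ is stable, and \emph{dry} otherwise.
\end{definition}

Stable sets are non-empty, and being wet is an increasing property of $\eta$.

\begin{lemma}[Stations]\label{lem_stations}
There exists $c_1\in(0,1)$, not depending on $\ell$, such that for $\ell$ large enough and every station $S$, the set $S$ is stable and the following hold.
\begin{itemize}
\item[(i)] For the process on $S$ started from a stable set, and every integer $t\in[L/2,L]$, the probability that $S$ is dry at time $t$ is at most $e^{-c_1|S|}$.
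\item[(ii)] Let $U\supseteq S$ be a subtree of diameter at most $4\ell$. For the process on $U$ started from any non-empty set, the probability that $S$ is wet at time $\sigma$ is at least $c_1$.
\end{itemize}
\end{lemma}
\begin{proof}
\textit{Stars.} Let $S$ have $k\ge\ell$ leaves. Apply Lemma~\ref{lem_star} repeatedly, with $B$ the set of all leaves. Started from a stable set, $S$ is wet at all integer times up to $L$ except with probability $Le^{-c'k}$. Since $L$ is polynomial in $\ell$, this gives (i).

For (ii), by \eqref{eq_spread} the centre is infected at a stopping time $s\le\ell^2-1$ with probability at least $c_0$. It then stays infected until time $\lceil s\rceil+1$ with probability at least $e^{-2}$. During $[\lceil s\rceil,\lceil s\rceil+1]$, each leaf independently receives an arrow from the centre and no recovery mark with probability at least $(1-e^{-1})e^{-1}>1/5$. So $S$ is wet at time $\lceil s\rceil+1$ with conditional probability at least $1/2$. It is then still wet at time $\sigma$ with probability at least $1/2$.

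\textit{Segments.} Let $\zeta$ be the process on $S$ started from all of $S$. By monotonicity, $\P(\tau_S>jt)\le\P(\tau_S>t)^j$, so that $\E[\tau_S]\le t/\P(\tau_S\le t)$. Lemma~\ref{lem_line} then gives $\P(\zeta_t=\varnothing)\le te^{-c_0(\ell-1)}$. In particular, $S$ is stable for large $\ell$. By the Markov property and the definition of stability, for $t\le L$,
\begin{equation}\label{eq_zeta}
\P(\zeta_t\text{ is not stable})\le e^{c_0\ell/4}\,\P(\zeta_{t+L}=\varnothing)\le e^{-c_0\ell/2}.
\end{equation}

Let $\xi$ be the process on $U$. Say that $\xi$ \emph{crosses} $S$ if one endpoint of $S$ is infected at some time, and an infection path inside $S$ leads from that space-time point to the other endpoint. Every infection path in $S$ that spans the time interval of the crossing must meet it. Hence $\xi_t\supseteq\zeta_t$ at all times after a crossing. By two applications of \eqref{eq_spread}, if $\xi$ is non-empty at some time, then it crosses $S$ within the next $\sigma$ units of time with conditional probability at least $c_0^2$.

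It follows that the probability in (ii) is at least $c_0^2-e^{-c_0\ell/2}$. For (i), take $U=S$. If $S$ is dry at time $t$, then $\xi_t$ is empty, or $\xi$ has survived without crossing, or $\zeta_t$ is not stable. The total probability is at most
\[
e^{-c_0\ell/4}+(1-c_0^2)^{L/(2\sigma)}+e^{-c_0\ell/2}.\qedhere
\]
\end{proof}

\subsection{Transmission through links}
Fix a link $e$ and an initial configuration $\eta$. We declare $e$ to be wet or dry, depending on $\eta$ and on the marks inside the support of $e$ during $[0,L]$.

A pair link is \emph{wet} if at least one of its members is wet in $\eta$.

For a hub link, let $W:=\{i:\ S_i\text{ is wet in }\eta\}$. For each $i\in W$, run the process on $U_i$ from $\eta\cap S_i$. Given $B\subseteq W$, let $x$ start healthy, be healed by its recovery marks, and be infected by each arrow from $y_i$, $i\in B$, that occurs while $y_i$ is infected in the process on $U_i$. Let $\cI_B$ be the set of times in $[0,L/4]$ at which $x$ is infected under these rules, and let $|\cI_B|$ be its Lebesgue measure. The hub link is \emph{wet} if $|\cI_W|\ge\ell^3$. Note that $\cI_B\subseteq\cI_W$, and that $x$ is infected throughout $\cI_W$ in the process on the support of $e$.

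\begin{lemma}[Links]\label{lem_links}
For every $\varepsilon>0$, the following hold if $\ell$ is large enough. Let $e$ be a link, $\eta$ a configuration, and $B$ a set of $k\ge1$ members of $e$.
\begin{itemize}
\item[(i)] If all stations of $B$ are wet in $\eta$, then $\P(e\text{ is dry})\le\varepsilon^k$.
\item[(ii)] Run the process on the support of $e$ from the restriction of $\eta$. The probability that $e$ is wet and all stations of $B$ are dry at time $L$ is at most $\varepsilon^k$.
\end{itemize}
\end{lemma}
\begin{proof}
We write $\delta_\ell$ for bounds that depend only on $\ell$ and $\lambda$ and tend to $0$ as $\ell\to\infty$.

\textit{Pair links.} Statement (i) is trivial. For (ii), assume that some member is wet in $\eta$, and fix $S\in B$. By Lemma~\ref{lem_stations}(i), the process survives until time $L/2$ except with probability $e^{-c_1\ell}$. While it survives, Lemma~\ref{lem_stations}(ii) shows that $S$ is wet at each positive multiple of $\sigma$ with conditional probability at least $c_1$. Apply Lemma~\ref{lem_stations}(i) from the first such time. Then $S$ is dry at time $L$ with probability at most $2e^{-c_1\ell}+(1-c_1)^{L/(2\sigma)}$. This is at most $\varepsilon^2$ for large $\ell$, and $k\le2$.

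\textit{Hub links, statement (i).} We identify members with their indices. For $i\in B$, let $J_i$ be the total time in $[0,L/4]$ for which $y_i$ is infected in the process on $U_i$. Divide $[0,L/4]$ into $\ell^4$ intervals of length $\sigma$. Suppose that the process on $U_i$ is non-empty at the start of one of them. By \eqref{eq_spread}, with conditional probability at least $c_0e^{-1}$, the vertex $y_i$ is infected for a whole unit of time within that interval. Together with Lemma~\ref{lem_stations}(i), this gives
\[
\P(J_i<16\ell^3)\le e^{-c_1\ell}+\P\big(\mathrm{Bin}(\ell^4,c_0e^{-1})<16\ell^3\big)\le\delta_\ell.
\]
The $J_i$ are independent, since the $U_i$ are disjoint. If $\sum_{i\in B}J_i<8k\ell^3$, then at least half of them are below $16\ell^3$. This has probability at most $2^k\delta_\ell^{k/2}$.

Now condition on the processes on the $U_i$, and let $\rho(t)\le k$ be the number of $i\in B$ for which $y_i$ is infected at time $t$. The arrows that infect $x$ form a Poisson process of intensity $\lambda\rho\ge\rho$. If $\int_0^{L/4}\rho=\sum_{i\in B}J_i\ge8k\ell^3$, then Lemma~\ref{lem_two_state} with $\kappa=k$ bounds the conditional probability of $|\cI_B|\le\ell^3$ by $(1+k)e^{-2k\ell^3}$. Therefore
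\[
\P(e\text{ is dry})\le\big(2\delta_\ell^{1/2}\big)^k+\big(2e^{-2\ell^3}\big)^k\le\varepsilon^k.
\]

\textit{Hub links, statement (ii).} If $|B\cap W|\ge k/2$, apply Lemma~\ref{lem_stations}(i) to the disjoint stations of $B\cap W$. This gives the bound $e^{-c_1\ell k/2}$.

Otherwise $|B\setminus W|\ge k/2$. Condition on $\cI_W$, and assume that $|\cI_W|\ge\ell^3$. For $i\notin W$, the marks inside $U_i$ and the arrows from $x$ to $y_i$ are independent of $\cI_W$, and they are independent for different $i$. It therefore suffices to show that these marks alone make $S_i$ wet at time $L$, except with probability $\delta_\ell$.

For integers $0\le t<L/4$, put $a_t:=|\cI_W\cap[t,t+1)|$. Choose a residue class modulo $\sigma+1$ over which the $a_t$ sum to at least $\ell^3/(\sigma+1)$. Call $t$ in this class \emph{successful} if:
\begin{itemize}
\item there is an arrow from $x$ to $y_i$ at a time in $\cI_W\cap[t,t+1)$;
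\item $y_i$ has no recovery mark in $[t,t+1]$;
\item the process on $U_i$ started from $\{y_i\}$ at time $t+1$ makes $S_i$ wet at time $t+1+\sigma$.
\end{itemize}
These events use disjoint time intervals, so they are independent. By Lemma~\ref{lem_stations}(ii), $t$ is successful with probability at least $\frac12a_t\cdot e^{-1}\cdot c_1\ge c_1a_t/6$. The probability that there is no success is thus at most $\exp\{-c_1\ell^3/(6(\sigma+1))\}$, which tends to $0$. The first success is completed at an integer stopping time that is at most $L/2$. From then on, Lemma~\ref{lem_stations}(i) shows that $S_i$ is wet at time $L$ except with probability $e^{-c_1\ell}$.
\end{proof}

The last local estimate passes the infection from a station to the vertices assigned to it.

\begin{lemma}\label{lem_territory}
For each large $\ell$ there exists $\theta=\theta(\ell,\lambda)>0$ such that the following holds. Let $S$ and $Q_S$ satisfy $\mathrm{(R3)}$, and let $A\subseteq Q_S$. The process on $S\cup Q_S$, started from a stable subset of $S$, satisfies $\P(\xi_2\cap A=\varnothing)\le e^{-2\theta|A|}$.
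\end{lemma}
\begin{proof}
We may assume $A\ne\varnothing$. There is $p=p(\ell,\lambda)>0$ such that, if $u$ is infected and $v$ is within distance $4\ell$ of $u$, then with probability at least $p$ the marks on the path between them make $v$ infected one unit of time later. So the probability in question is at most $1-p^2$.

If $|A|\ge2Km_0$, then by (R3) the station is a star, and the set $B$ of leaves whose subtree meets $A$ satisfies $|B|\ge|A|/(2K)\ge m_0$. Apply Lemma~\ref{lem_star} during $[0,1]$, and use the disjoint subtrees independently during $[1,2]$. The probability is then at most $e^{-c'|B|}+(1-p)^{|B|/30}$. The two bounds together give the claim.
\end{proof}

\section{Upper bound}\label{s_upper}

We now prove Proposition~\ref{prop_upper}. Set $\varepsilon:=8^{-28}$. Fix $\ell$ so large that the lemmas of Section~\ref{s_local} hold and $e^{-c_1\ell/4}\le1/2$. Let $T$ be a tree with $n>\ell^\ell$ vertices, and take $\cS$, $\cL$, $\cH$ and $(Q_S)$ from Proposition~\ref{prop_reduction}. For $\cA\subseteq\cS$, write $w(\cA):=\sum_{S\in\cA}|S|$, and note that
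\begin{equation}\label{eq_weight}
w(\cS)\ge n/K.
\end{equation}
In this section, $\xi_t$ denotes the process on $T$ started with every vertex infected.

\subsection{A two-type process on the bipartite tree}
Fix an integer $N\ge1$. The \emph{sites} are the pairs $(v,t)$ with $t\in\{-1,0,\dots,2N+2\}$, where $v\in\cS$ if $t$ is even and $v\in\cL$ if $t$ is odd. We call $t$ the \emph{layer} of the site, and colour the sites as follows.
\begin{itemize}
\item For $0\le j\le N$, the site $(S,2j)$ is wet if $S$ is wet in $\xi_{jL}$, and dry otherwise.
\item For $0\le j<N$, the site $(e,2j+1)$ is wet if $e$ is wet for the configuration $\xi_{jL}$ and the marks in $[jL,(j+1)L]$, and dry otherwise.
\item All sites in the layers $-1$, $2N+1$ and $2N+2$ are declared wet.
\end{itemize}
Layer $0$ is wet by Lemma~\ref{lem_stations}. So the two bottom layers and the two top layers are entirely wet.

We join $(u,t)$ to $(v,t+1)$ by a \emph{slanted} edge whenever $u$ and $v$ are neighbours in $\cH$. We join $(v,t)$ to $(v,t+2)$ by a \emph{vertical} edge. An edge is \emph{cut} if its endpoints have different colours. It is \emph{broken} if its lower endpoint is wet and its upper endpoint is dry.

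\begin{lemma}\label{lem_broken}
\begin{itemize}
\item[(i)] If $F$ is a set of slanted edges, then $\P(\text{all edges of $F$ are broken})\le\varepsilon^{|F|/7}$.
\item[(ii)] If $\cA\subseteq\cS$ and $F$ consists of one vertical edge over each station of $\cA$, then $\P(\text{all edges of $F$ are broken})\le e^{-c_1w(\cA)}$.
\end{itemize}
\end{lemma}
\begin{proof}
The edges in question can only be broken if they lie between layers $2j$ and $2j+2$ for some $0\le j<N$. Whether such an edge is broken is determined by the marks up to time $(j+1)L$. By successive conditioning, it is enough to fix $j$, condition on the marks up to time $jL$, and prove the bounds when all edges of $F$ lie between these two layers.

For (i), let $F_e$ be the set of edges of $F$ incident to $(e,2j+1)$. An edge entering this site from below can only be broken if the site is dry. An edge leaving it upwards can only be broken if the site is wet. So we may assume that all edges of $F_e$ are of the same kind. Apply part (i) of Lemma~\ref{lem_links} to entering edges and part (ii) to leaving edges. In either case, the event that all edges of $F_e$ are broken is contained in an event of conditional probability at most $\varepsilon^{|F_e|}$ that is determined by the marks inside the support of $e$ during $[jL,(j+1)L]$. The claim follows from (R2) and \eqref{eq_finner}.

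For (ii), suppose that the vertical edge over $S$ is broken. Then $\xi_{jL}\cap S$ is stable, and the process on $S$ started from this set is not stable $L$ units of time later. The stations are disjoint, so the claim follows from Lemma~\ref{lem_stations}(i).
\end{proof}

\subsection{Contours and their discovery}
Assume in the next two lemmas that $\cH$ has at least one edge. Each edge of $\cH$ gives a \emph{ladder}: the sequence of sites $z_{-1},z_0,\dots,z_{2N+2}$ that lie alternately over its two endpoints. The sets $\{z_t,z_{t+1},z_{t+2}\}$ are called \emph{triangles}. A triangle has two slanted edges and one vertical edge, and either none or two of them are cut. A vertical edge over $v$ lies in $\deg_{\cH}(v)$ triangles, which may be very many. A slanted edge lies in at most two.

Call two cut edges adjacent if they lie in a common triangle. A \emph{contour} is a connected component of the set of cut edges for this adjacency. Every contour contains a slanted edge. By a \emph{line} we mean either the path formed by the vertical edges over one vertex of $\cH$, or the path formed by the slanted edges of one ladder.

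\begin{lemma}\label{lem_charge}
Every contour $\Gamma$ has a \emph{charge} $q(\Gamma)\in\{-1,0,1\}$ such that, on every line, the number of broken edges of $\Gamma$ minus the number of other edges of $\Gamma$ equals $q(\Gamma)$. The charges of all contours sum to zero.
\end{lemma}
\begin{proof}
For a site $(v,t)$, let $h(v,t)\in\{0,1\}$ be the parity of the number of vertical edges of $\Gamma$ over $v$ that lie below this site. We claim that an edge belongs to $\Gamma$ exactly when $h$ differs at its endpoints. For vertical edges this is the definition. The lowest slanted edge of a ladder is not cut, and $h$ vanishes at both of its endpoints. The claim then follows by induction up the ladder, because each triangle contains an even number of edges of $\Gamma$.

The highest slanted edge of each ladder is not cut either. Since $\cH$ is connected, $h$ takes a single value $h_{\mathrm{top}}$ on the two top layers.

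Give an edge of $\Gamma$ the sign $+1$ if its endpoint with $h=0$ is wet, and $-1$ otherwise. Two adjacent edges of $\Gamma$ share a site, which differs from the other two sites of their triangle both in colour and in the value of $h$. So they have the same sign, and the sign is a constant $s$ on $\Gamma$. For an edge of $\Gamma$, the quantity $s\cdot\big(h(\text{upper endpoint})-h(\text{lower endpoint})\big)$ equals $1$ if the edge is broken and $-1$ if not. Summing along a line gives the first statement, with $q(\Gamma)=s\,h_{\mathrm{top}}$.

Both ends of a line are wet, so exactly half of its cut edges are broken. This gives the second statement.
\end{proof}

Let $Z$ be a non-empty set of edges, with colours prescribed for their endpoints so that all of them are cut. For a colouring that agrees with this prescription, the \emph{pattern} of $Z$ is the union of the contours that meet $Z$, together with the colours of the endpoints of all their edges.

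\begin{lemma}\label{lem_count}
For each $k\ge1$, there are at most $4^k$ possible patterns of $Z$ with exactly $k$ slanted edges.
\end{lemma}
\begin{proof}
Fix an order on the triangles and on the edges, and start with the edges of $Z$ discovered. At each step, take the first triangle that contains a discovered edge and has not yet been examined. Ask for the colour of the site opposite to its first discovered edge. The answer identifies the other cut edge of the triangle, which we declare discovered. Stop when no such triangle is left.

The discovered edges, with the colours found, then form the pattern of $Z$. So the pattern is determined by the sequence of answers. Every examined triangle contains a slanted edge of the pattern, and each slanted edge lies in at most two triangles. Hence there are at most $2k$ steps. Each step has two possible answers, and no complete sequence of answers is a proper prefix of another. This leaves at most $2^{2k}$ patterns.
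\end{proof}

\begin{proposition}[Dry stations]\label{prop_dry}
There is an event $E_N$, determined by the marks up to time $NL$, such that $\P(E_N)\le Ne^{-c_1w(\cS)/2}$ and, for every $\cA\subseteq\cS$,
\[
\P\big(\{\text{all stations of $\cA$ are dry in }\xi_{NL}\}\setminus E_N\big)\le e^{-c_1w(\cA)/2}.
\]
\end{proposition}
\begin{proof}
If there is only one station, let $E_N$ be the event that it is dry at one of the times $L,2L,\dots,NL$, and use Lemma~\ref{lem_stations}(i). From now on assume that $\cH$ has an edge.

Call a pattern \emph{$\cA$-costly} if at least half of its slanted edges are broken and it has a broken vertical edge over every station of $\cA$. By Lemma~\ref{lem_broken}, a given $\cA$-costly pattern with $k$ slanted edges occurs with probability at most
\[
\min\big\{\varepsilon^{k/14},\,e^{-c_1w(\cA)}\big\}\le\varepsilon^{k/28}e^{-c_1w(\cA)/2}=8^{-k}e^{-c_1w(\cA)/2}.
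\]
Hence, by Lemma~\ref{lem_count}, for every $Z$,
\begin{equation}\label{eq_costly}
\P(Z\text{ has the prescribed colours and its pattern is $\cA$-costly})\le\sum_{k\ge1}2^{-k}e^{-c_1w(\cA)/2}=e^{-c_1w(\cA)/2}.
\end{equation}

Let $E_N$ be the event that some contour has charge $1$. By Lemma~\ref{lem_charge}, such a contour is $\cS$-costly. In particular, it contains a broken vertical edge over a fixed station, and there are $N$ possibilities for this edge. Taking $Z$ to be each of them in turn, \eqref{eq_costly} gives the bound on $\P(E_N)$.

Outside $E_N$ every contour has charge $0$, because the charges sum to zero. Suppose in addition that $\cA\neq\varnothing$ and that all its stations are dry in $\xi_{NL}$. Let $Z$ consist of the vertical edges from $(S,2N)$ to $(S,2N+2)$ for $S\in\cA$. These edges are cut but not broken. By Lemma~\ref{lem_charge}, exactly half of the edges of the pattern of $Z$ on each line are broken. So this pattern is $\cA$-costly, and \eqref{eq_costly} completes the proof.
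\end{proof}

\subsection{Bound on the extinction probability}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
Let $A$ be a set of vertices of $T$, and put $a_S:=|A\cap Q_S|\le K|S|$, so that $\sum_Sa_S=|A|$. Take $\theta$ from Lemma~\ref{lem_territory}, decreased if necessary so that $\theta K\le c_1/4$. Let $\mathcal D$ be the set of stations that are dry in $\xi_{NL}$.

Each vertex lies in at most two of the sets $S\cup Q_S$. By Lemma~\ref{lem_territory} and \eqref{eq_finner}, conditionally on the marks up to time $NL$, the probability that $\xi_{NL+2}\cap A=\varnothing$ is at most
\[
\prod_{S\notin\mathcal D}e^{-\theta a_S}=e^{-\theta|A|}\prod_{S\in\mathcal D}e^{\theta a_S}=e^{-\theta|A|}\sum_{\cA\subseteq\mathcal D}\ \prod_{S\in\cA}\big(e^{\theta a_S}-1\big).
\]
Taking expectations outside $E_N$ and using Proposition~\ref{prop_dry}, we obtain
\[
\P(\xi_{NL+2}\cap A=\varnothing)\le\P(E_N)+e^{-\theta|A|}\prod_{S\in\cS}\Big(1+\big(e^{\theta a_S}-1\big)e^{-c_1|S|/2}\Big).
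\]
By the choice of $\theta$ and $\ell$,
\[
\big(e^{\theta a_S}-1\big)e^{-c_1|S|/2}\le\theta a_S\,e^{\theta K|S|-c_1|S|/2}\le\theta a_S\,e^{-c_1\ell/4}\le\theta a_S/2,
\]
so the product is at most $e^{\theta|A|/2}$. With \eqref{eq_duality} and \eqref{eq_weight}, this yields
\[
\P(\xi^A_{NL+2}=\varnothing)\le e^{-\theta|A|/2}+Ne^{-c_1n/(2K)}.
\]
Given $t\ge0$, take $N:=\lfloor t/L\rfloor+1$, so that $NL\ge t$ and $N\le t+1$. The proposition follows with $c_\star:=\min\{\theta/2,\,c_1/(2K)\}$ and $n_0:=\ell^\ell+1$, which depend only on $\lambda$.
\end{proof}

\appendix
\section{Tree reduction: proof of Proposition~\ref{prop_reduction}}

Root $T$ at any vertex, and let $T_v$ be the subtree formed by $v$ and its descendants. A path is \emph{descending} if each of its steps goes from a vertex to one of its children.

\subsection{Stations}
We visit the vertices in order of decreasing depth and declare some of them to be \emph{heads}. A vertex $v$ is \emph{active} if $T_v$ contains a head. When $v$ is visited, it is already settled which of its children are active. We then apply the first of the following operations that is possible, if any.

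\smallskip\noindent
\textbf{Op1}: \emph{Setting aside a star.} If $v$ has at least $\ell$ inactive children, declare $v$ a head. Its station consists of $v$ and all of its inactive children.

\smallskip\noindent
\textbf{Op2}: \emph{Setting aside a segment.} If some descending path with $\ell$ vertices starts at $v$ and contains no head, declare $v$ a head. Its station is one such path.

\smallskip
Let $\cS$ be the family of stations obtained. They are disjoint. Indeed, when $v$ is visited, no ancestor of $v$ is yet a head. So $v$ lies in no earlier station, and a descending path from $v$ can enter an earlier station only through its head. Neither operation uses an earlier head.

At the end, the following hold.
\begin{enumerate}
\item A descending path without heads has at most $\ell-1$ vertices.
\item A vertex that is not the head of a star has fewer than $\ell$ inactive children.
\item If $u$ is inactive, then $T_u$ has at most $\ell-1$ levels and $|T_u|\le\ell^\ell$.
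\end{enumerate}
The first two hold because otherwise an operation would have applied, and the third follows from them. Since $|T|>\ell^\ell$, the root is active, and $\cS$ is non-empty.

\subsection{The partition}
Let each active vertex that is not a head point to one of its active children. Following the pointers from any active vertex leads to a head. By (1), the active vertices that lead to the head of $S$ form a descending path with at most $\ell$ vertices, ending at this head. Let $Q_S$ consist of this path and of the subtrees $T_u$ for all inactive children $u$ of its vertices. These sets partition $T$.

The set $S\cup Q_S$ is connected and lies within distance $2\ell$ of the top of the path, so its diameter is at most $4\ell$. If $S$ is a star, then each leaf $u$ of $S$ is inactive, so $T_u\subseteq Q_S$ and $|T_u|\le K$. By (2) and (3), the rest of $Q_S$ has at most $\ell+\ell^2\cdot\ell^\ell\le K$ vertices. If $S$ is a segment, the same bound applies to all of $Q_S$. This proves (R3).

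\subsection{Links}
To limit the overlap between links, we use a device similar to the one in the proof that the cube of a tree is Hamiltonian \cite{sekanina}. Every active vertex will hold a first and a second \emph{token}. Each token is labelled by a station whose head is that vertex or one of its descendants.

Visit the active vertices in order of decreasing depth. Let $y_1,\dots,y_d$ be the active children of the current vertex $v$, and proceed in two steps.
\begin{itemize}
\item[Step 1.] If $d\ge2$, use up the first tokens of $y_1,\dots,y_d$ to create a hub link at $x=v$, whose members $S_1,\dots,S_d$ are the labels of these tokens. Let $U_i$ be the union of $S_i$ and the path from its head to $y_i$. The second tokens of $y_1$ and $y_2$ are the \emph{remaining tokens}. If $d=1$, create no hub link, and let the two tokens of $y_1$ be the remaining tokens.
\item[Step 2.] If $v$ is not a head, then $d\ge1$, and $v$ takes over the two remaining tokens. If $v$ is the head of $S$, then $v$ receives two new tokens labelled $S$. In that case, if $d\ge1$, we also use up one remaining token, with label $S'$ say, to create a pair link with members $S$ and $S'$. Its support is the union of $S$, $S'$ and the path between their heads.
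\end{itemize}
Tokens of the children that are neither used up nor taken over are discarded. Let $\cL$ be the family of links created.

A token is only taken over by vertices that are not heads. By (1), it is always held within distance $\ell-1$ of the head of its label. Hence the sets $U_i$ and the supports of pair links have diameter at most $4\ell$. Moreover $U_i\subseteq T_{y_i}$, so the $U_i$ are disjoint and do not contain $v$. Thus the objects created are indeed links.

For (R1), we show by induction that for each active $v$, the stations with heads in $T_v$ and the links created in $T_v$ span a tree in $\cH$. If $d=0$, this tree is a single station. If $d\ge2$, the hub link at $v$ is a new vertex of $\cH$ with exactly one edge to each of the $d$ disjoint trees belonging to $y_1,\dots,y_d$. If $d\ge1$ and $v$ is a head, the pair link then attaches the new station by a path of length two. At the root we obtain (R1).

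For (R2), note that each token is used at most once. So a station is a member of at most three links: the pair link created at its head, and one link for each of its two tokens. Now let $z$ lie in the support of a link $e$. Then at least one of the following holds.
\begin{itemize}
\item The link $e$ was created at $z$. There are at most two such links.
\item The vertex $z$ belongs to a member of $e$. Since $z$ lies in at most one station, there are at most three such links.
\item The link $e$ uses a token that was held by $z$. There are at most two such links.
\end{itemize}
This gives at most seven links, and the proof is complete. \qed

\end{document}
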